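\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\gL}{\varLambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Uniform existence of the IDS by packing]{Uniform existence of the
  integrated density of states\\ by packing and interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give short proofs of two theorems of Lenz, M\"uller and Veseli\'c on
  colourings of $\ZZ^d$ with pattern frequencies: their Banach-space valued
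  ergodic theorem and the uniform existence of the integrated density of
  states. Both come with sharper error bounds. The integrated density of states
  is obtained from Cauchy interlacing as a supremum, without an ergodic
  theorem. Its support and its jumps can be read off from this supremum. The
  proof of the ergodic theorem carries over to all countable amenable groups,
  where it avoids quasi-tilings.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with averages over a colouring of $\ZZ^d$ whose patterns
have frequencies along one van Hove sequence. Lenz, M\"uller and Veseli\'c
\cite{LMV}, building on \cite{GH,Len,LS}, proved that in this situation every
bounded, invariant, almost-additive function with values in a Banach space has
an average. They deduced that the integrated density of states (IDS) of an
invariant finite-range operator exists as a uniform limit. Both results include
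explicit error bounds.

Their argument was transferred to groups tiled by F\o lner sets in \cite{LSV}.
It was extended to all countable amenable groups in \cite{PS}, by refining the
quasi-tilings of Ornstein and Weiss \cite{OW}. See \cite{SSV} for a survey and
\cite{BI} for related results obtained by additive approximation. There are also
operator-algebraic approaches to the uniform existence of the IDS
\cite{Ele,LV}. To our knowledge, the argument of \cite{LMV} has remained the
simplest one that gives the error bounds. We keep its idea of averaging over all
positions of a grid of cubes, and show that little else is needed.

Theorem~\ref{ergodic} is the ergodic theorem \cite[Thm.~1]{LMV}. The original
proof covers a finite set by cubes, and then separates, estimates and counts the
cubes cut by its boundary. We pack cubes into the set and treat all that is left
as one piece. The error is then an affine function of the number of cubes, so
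its mean over the grids is known exactly and no cut cubes have to be considered.
Here our proof is a shortening of the original one.

Theorem~\ref{ids} is the theorem on the IDS \cite[Thm.~2]{LMV}, and here the
route is different. The original proof uses the ergodic theorem, a rank estimate
from \cite{LS} and a verification of almost-additivity. It identifies the
support of the IDS by a multiplicity lemma, a count of disjoint occurrences of
patterns and a dimension argument as in \cite{KLS}. We need none of these steps,
because the error made by decoupling cubes has a \emph{sign}. The IDS is
therefore the supremum of its approximants. A supremum is positive exactly when
one of its terms is, and this observation, applied to $(H-\lambda)^2$ in place
of the operator $H$, determines the support and the jumps at once. One-sided
bounds of this kind are familiar from Dirichlet--Neumann bracketing for random
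operators \cite{KM}; for the use of interlacing there see, e.g., \cite{SM}.

The two proofs are independent of each other. The only spectral facts they use
are the min-max principle and Weyl's criterion. In Section~\ref{s-amenable},
which is not needed for either, we use the packing argument to reprove the
convergence theorem of \cite{PS} in less than a page.

\section{Basic notions}

Let $\cF$ be the family of finite subsets of $\ZZ^d$, and put
$C_M:=\{0,\dots,M-1\}^d$. Distances refer to the maximum norm, as is implicit in
the count of boundary cubes in \cite{LMV}. The boundary $\partial^SQ$ consists
of the points within distance $S$ of both $Q$ and $\ZZ^d\setminus Q$. Non-empty
sets $Q_j\in\cF$ form a \emph{van Hove sequence} if
$|\partial^SQ_j|/|Q_j|\to0$ for each $S\in\NN$. The cubes $C_M$ are an example.

Fix a \emph{colouring} $\gL\colon\ZZ^d\to\cA$, where $\cA$ is finite. For
$M\in\NN$ let $\cP_M$ be the finite set of \emph{patterns} $P\colon C_M\to\cA$.
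The pattern $P_a\in\cP_M$ seen at $a\in\ZZ^d$ is $P_a(x):=\gL(a+x)$, and
patterns of this form are said to \emph{occur}. For non-empty $Q\in\cF$ put
\[
  I=I_M(Q):=\{a\in\ZZ^d: a+C_M\subset Q\},\qquad
  \nu_P(Q):=\frac{|\{a\in I:P_a=P\}|}{|Q|}.
\]
Note that
\begin{equation}\label{inner}
  I\subset Q\qquad\text{and}\qquad Q\setminus I\subset\partial^MQ .
\end{equation}

We split $I$ into its $M^d$ residue classes $J$ modulo $(M\ZZ)^d$, some of which
may be empty. For each class, the cubes $a+C_M$, $a\in J$, are disjoint subsets
of $Q$. Each $a\in I$ lies in exactly one class. Hence the mean of $|J|$ over
the classes is $|I|/M^d$, and every vector-valued function $g$ on $\cP_M$
satisfies
\begin{equation}\label{mean}
  \frac1{M^d}\sum_J\sum_{a\in J}g(P_a)
  =|Q|\sum_{P\in\cP_M}\nu_P(Q)\,\frac{g(P)}{M^d}.
\end{equation}

\begin{definition}\label{d-function}
  Let $X$ be a Banach space and $F\colon\cF\to X$.

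  (a) A \emph{boundary term} is a translation-invariant map
  $b\colon\cF\to[0,\infty)$ such that $b(Q)\le D|Q|$ for a constant $D$, and
  $b(Q_j)/|Q_j|\to0$ along every van Hove sequence.

  (b) $F$ is \emph{almost-additive} if, for some boundary term $b$, every finite
  family of disjoint sets $U_k\in\cF$ satisfies
  $\|F(\bigcup_kU_k)-\sum_kF(U_k)\|\le\sum_kb(U_k)$.

  (c) $F$ is \emph{bounded} if $\|F(Q)\|\le C|Q|$ for a constant $C$.

  (d) $F$ is \emph{$\gL$-invariant} if $F(t+Q)=F(Q)$ whenever $\gL(t+x)=\gL(x)$
  for all $x\in Q$. We may then set $\widetilde F(P_a):=F(a+C_M)$, and
  $\widetilde F(P):=0$ if $P$ does not occur.
\end{definition}

Let $\cH$ be a Hilbert space of dimension $h\in\NN$. A bounded selfadjoint
operator $H$ on $\ell^2(\ZZ^d,\cH)$ has matrix elements $H(x,y)\colon\cH\to\cH$.
Its compression to $\ell^2(Q,\cH)$ is denoted by $H_Q$. If $A$ is selfadjoint on
a finite-dimensional space, then $n(A)(\lambda)$ is the number of its
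eigenvalues in $(-\infty,\lambda]$, with multiplicity.

\begin{definition}\label{d-operator}
  We call $H$ \emph{$\gL$-invariant of range $R\in\NN$} if $H(x,y)=0$ for
  $\dist(x,y)>R$, and $H(t+x,t+y)=H(x,y)$ whenever $\gL(t+z)=\gL(z)$ for all $z$
  within distance $R$ of $x$ or $y$.
\end{definition}

This includes all operators of overall range $R$ in the sense of
\cite[Def.~3]{LMV}.

\section{The ergodic theorem}\label{s-ergodic}

Our hypothesis on the colouring reads as follows.

\begin{itemize}
\item[(E)] $(Q_j)$ is a van Hove sequence, and the \emph{frequency}
  $\nu_P:=\lim_{j\to\infty}\nu_P(Q_j)$ exists for all $M\in\NN$ and $P\in\cP_M$.
\end{itemize}

Under (E) we have $\sum_{P\in\cP_M}\nu_P=1$ by \eqref{inner}. For fixed $M$, the
quantity
\[
  \delta_M(Q):=\sum_{P\in\cP_M}|\nu_P(Q)-\nu_P|
\]
tends to zero along $(Q_j)$.

\begin{theorem}\label{ergodic}
  Suppose that (E) holds and that $F\colon\cF\to X$ is almost-additive, bounded
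  and $\gL$-invariant. Put $F_M:=\sum_{P\in\cP_M}\nu_P\widetilde F(P)/M^d$. Then
  $F(Q_j)/|Q_j|$ and $F_M$ converge to the same limit $\overline F\in X$. For
  all $M\in\NN$ and all non-empty $Q\in\cF$,
  \begin{equation}\label{error}
    \Bigl\|\frac{F(Q)}{|Q|}-F_M\Bigr\|\le\frac{b(C_M)}{M^d}
    +(C+D)\frac{|Q\setminus I_M(Q)|}{|Q|}+C\,\delta_M(Q).
  \end{equation}
\end{theorem}

By \eqref{inner}, this implies the estimate of \cite[Thm.~1]{LMV}. We also
recover \cite[Cor.~1]{LMV}.

\begin{coro}\label{speed}
  In the setting of Theorem~\ref{ergodic}, all $j,M\in\NN$ satisfy
  $\|\overline F-F_M\|\le b(C_M)/M^d$ and
  \[
    \Bigl\|\overline F-\frac{F(Q_j)}{|Q_j|}\Bigr\|\le2\,\frac{b(C_M)}{M^d}
    +(C+D)\frac{|\partial^MQ_j|}{|Q_j|}+C\,\delta_M(Q_j).
  \]
\end{coro}

\begin{proof}[Proof of Theorem~\ref{ergodic} and Corollary~\ref{speed}]
  Given a class $J$, split $Q$ into the cubes $a+C_M$, $a\in J$, and the rest
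  $T$. Since $b(T)+\|F(T)\|\le(C+D)|T|$, almost-additivity gives
  \begin{equation}\label{pack}
    \Bigl\|F(Q)-\sum_{a\in J}\widetilde F(P_a)\Bigr\|
    \le|J|\,b(C_M)+(C+D)\bigl(|Q|-M^d|J|\bigr).
  \end{equation}
  Taking the mean over $J$ and using \eqref{mean}, we get
  \[
    \Bigl\|F(Q)-|Q|\sum_{P\in\cP_M}\nu_P(Q)\frac{\widetilde F(P)}{M^d}\Bigr\|
    \le|I|\,\frac{b(C_M)}{M^d}+(C+D)\bigl(|Q|-|I|\bigr).
  \]
  Divide by $|Q|$ and replace $\nu_P(Q)$ by $\nu_P$. As
  $\|\widetilde F(P)\|\le CM^d$, this costs at most $C\delta_M(Q)$, and
  \eqref{error} follows.

  Consequently $\limsup_j\|F(Q_j)/|Q_j|-F_M\|\le b(C_M)/M^d$, and the right side
  tends to zero as $M\to\infty$. So $F(Q_j)/|Q_j|$ is a Cauchy sequence, and its
  limit obeys $\|\overline F-F_M\|\le b(C_M)/M^d$. Adding this to \eqref{error}
  gives the remaining bound.
\end{proof}

\section{Uniform existence of the integrated density of states}\label{s-ids}

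We now turn to operators. The second of the following hypotheses is used only
for the support and the jumps of the IDS.

\begin{itemize}
\item[(S)] (E) holds, and $H$ is $\gL$-invariant of range $R$.
\item[(+)] Every pattern that occurs has positive frequency.
\end{itemize}

Let $K_M:=C_M\setminus\partial^RC_M=\{R,\dots,M-1-R\}^d$ be the core of $C_M$,
which is empty for $M\le2R$. The $R$-neighbourhood of $a+K_M$ lies in $a+C_M$.
Hence $n(H_{a+K_M})$ depends only on the pattern $P=P_a\in\cP_M$. We call this
function $n_P$, and set $n_P:=0$ if $P$ does not occur. Define
\[
  N_M:=\sum_{P\in\cP_M}\nu_P\,\frac{n_P}{hM^d},\qquad
  \varepsilon_M:=1-\frac{|K_M|}{M^d},\qquad
  \delta_M^+(Q):=\sum_{P\in\cP_M}\bigl(\nu_P-\nu_P(Q)\bigr)_+ .
\]
Then $\delta^+_M\le\delta_M$ and $\varepsilon_M\le|\partial^RC_M|/|C_M|\to0$.

\begin{theorem}\label{ids}
  Suppose that (S) holds. Then the pointwise supremum $N_H:=\sup_MN_M$ is the
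  distribution function of a unique probability measure $\mu_H$ on $\RR$. For
  all $M\in\NN$ and all non-empty $Q\in\cF$,
  \begin{equation}\label{ids-error}
    0\le N_H-N_M\le\varepsilon_M
    \qquad\text{and}\qquad
    \Bigl\|\frac{n(H_Q)}{h|Q|}-N_H\Bigr\|_\infty\le\varepsilon_M+\delta_M^+(Q).
  \end{equation}
  In particular, $n(H_{Q_j})/(h|Q_j|)\to N_H$ uniformly on $\RR$. Under the
  additional hypothesis (+), the support of $\mu_H$ equals the spectrum
  $\sigma(H)$.
\end{theorem}

The proof also yields the description of the jumps in \cite[Cor.~3]{LMV}, which
goes back to \cite{KLS}.

\begin{coro}\label{jumps}
  Under (S) and (+), the function $N_H$ jumps at $\lambda$ if and only if
  $Hu=\lambda u$ has a finitely supported solution $u\ne0$.
\end{coro}

\begin{remark}
  The arXiv version of \cite{LMV} divides by $|Q_j|$ rather than $h|Q_j|$, so
  that its limit is $hN_H$ and has mass $h$. The first bound in
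  \eqref{ids-error} is \cite[Cor.~2]{LMV} with the constant $8$ reduced to $1$.
  The estimate of \cite[Thm.~2]{LMV} reads
  \[
    \Bigl\|\frac{n(H_{Q_j})}{|Q_j|}-hN_H\Bigr\|_\infty
    \le8h\frac{|\partial^RC_M|}{|C_M|}+\delta_M(Q_j)
    +5h|C_R|\frac{|\partial^MQ_j|}{|Q_j|}.
  \]
  For $h\le2$ it follows from \eqref{ids-error}, because
  $2\delta_M^+(Q)=\delta_M(Q)+|Q\setminus I|/|Q|$. For $h\ge3$ it follows once
  $\delta_M$ is multiplied by $h$, and it is false without a correction. Indeed,
  let $d=R=1$, let $\gL$ be the indicator function of the negative integers, and
  let $H$ be multiplication by $\gL$. Take $Q_1=\{-M^2,\dots,-1\}$ and $Q_j=C_j$
  for $j\ge2$. For $j=1$ the left side is $h$, while the right side is at most
  $2+52h/M$.
\end{remark}

The tool for the proof is Cauchy's interlacing inequality.

\begin{prop}\label{interlace}
  Let $A$ be selfadjoint on a finite-dimensional Hilbert space, and let $A'$ be
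  its compression to a subspace $U$ of codimension $k$. Then
  $0\le n(A)-n(A')\le k$.
\end{prop}

\begin{proof}
  By the min-max principle, $n(A)(\lambda)$ is the largest dimension of a
  subspace on which $\langle u,Au\rangle\le\lambda\|u\|^2$, and $n(A')(\lambda)$
  is the largest dimension of such a subspace inside $U$. Intersecting a
  subspace with $U$ lowers its dimension by at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ids}]
  \emph{Convergence and error bounds.} For a class $J$, the cores $a+K_M$,
  $a\in J$, lie in $Q$ and have mutual distances greater than $R$. The
  compression of $H_Q$ to their union is therefore
  $\bigoplus_{a\in J}H_{a+K_M}$, and Proposition~\ref{interlace} gives
  \[
    \sum_{a\in J}n_{P_a}\le n(H_Q)\le h|Q|-\sum_{a\in J}\bigl(h|K_M|-n_{P_a}\bigr).
  \]
  Take the mean over $J$ and divide by $h|Q|$. By \eqref{mean},
  \[
    \sum_{P\in\cP_M}\nu_P(Q)\frac{n_P}{hM^d}\le\frac{n(H_Q)}{h|Q|}
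    \le1-\sum_{P\in\cP_M}\nu_P(Q)\frac{h|K_M|-n_P}{hM^d}.
  \]
  In both sums the coefficient of $\nu_P(Q)$ lies in $[0,1]$. So replacing
  $\nu_P(Q)$ by $\nu_P$ increases each sum by at most $\delta^+_M(Q)$. Since
  $\sum_P\nu_P=1$, we obtain
  \begin{equation}\label{bracket}
    N_M-\delta_M^+(Q)\le\frac{n(H_Q)}{h|Q|}\le N_M+\varepsilon_M+\delta_M^+(Q).
  \end{equation}
  Use the left inequality for $M'$ and the right one for $M$, with $Q=Q_j$ and
  $j\to\infty$. This gives $N_{M'}\le N_M+\varepsilon_M$ for all $M,M'$, that
  is, $N_M\le N_H\le N_M+\varepsilon_M$. Together with \eqref{bracket}, this
  proves \eqref{ids-error}. Letting first $j$ and then $M$ tend to infinity
  gives uniform convergence. As a uniform limit of probability distribution
  functions, $N_H$ is itself one, and it determines $\mu_H$.

  \emph{Support.} Assume (+). The supremum $N_H(t)$ is positive exactly when
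  some $\nu_Pn_P(t)$ is positive, hence exactly when $n(H_{a+K_M})(t)>0$ for
  some $a$ and $M$. Every finite set lies in some $a+K_M$. Thus
  \begin{equation}\label{positive}
    N_H(t)>0\iff\langle u,Hu\rangle\le t\|u\|^2
    \text{ for some finitely supported }u\ne0.
  \end{equation}
  For $\lambda\in\RR$, matrix multiplication shows that $L:=(H-\lambda)^2$ is
  $\gL$-invariant of range $2R$. So everything proved so far applies to $L$. If
  $u$ is supported in $Q\setminus\partial^RQ$, then $Hu=H_Qu$, whence
  $\langle u,Lu\rangle=\|(H_Q-\lambda)u\|^2$. Thus $L_Q$ and $(H_Q-\lambda)^2$
  have the same compression to $\ell^2(Q\setminus\partial^RQ,\cH)$. By
  Proposition~\ref{interlace}, their counting functions differ by at most
  $h|\partial^RQ|$. For every $r\ge0$ it follows that
  \[
    N_L(r^2)=\lim_{j\to\infty}\frac{n\bigl((H_{Q_j}-\lambda)^2\bigr)(r^2)}{h|Q_j|}
    =\mu_H\bigl([\lambda-r,\lambda+r]\bigr).
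  \]
  The last step holds because uniform convergence of distribution functions
  implies convergence of the mass of each interval. Now \eqref{positive} for $L$
  becomes
  \begin{equation}\label{criterion}
    \mu_H\bigl([\lambda-r,\lambda+r]\bigr)>0\iff\|(H-\lambda)u\|\le r\|u\|
    \text{ for some finitely supported }u\ne0.
  \end{equation}
  The left side holds for all $r>0$ exactly when $\lambda$ lies in the support
  of $\mu_H$. The right side holds for all $r>0$ exactly when
  $\lambda\in\sigma(H)$, by Weyl's criterion, since $H$ is bounded and the
  finitely supported vectors are dense.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{jumps}]
  Take $r=0$ in \eqref{criterion}.
\end{proof}

\section{Application to amenable groups}\label{s-amenable}

The argument leading to \eqref{pack} needs only disjoint pieces, and they need
not come from a grid. We use this to leave $\ZZ^d$.

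Let $G$ be a countable group with a colouring $\gL\colon G\to\cA$. Non-empty
finite sets $Q_j\subset G$ form a \emph{F\o lner sequence} if
$|Q_j\setminus s^{-1}Q_j|/|Q_j|\to0$ for each $s\in G$. We read
Definition~\ref{d-function} with right translates $Qt$ and with F\o lner
sequences in place of van Hove sequences. For a non-empty finite $W\subset G$
and a pattern $P\colon W\to\cA$, let $\nu_P(Q)$ be the number of $a\in G$ with
$Wa\subset Q$ and $\gL(xa)=P(x)$ for all $x\in W$, divided by $|Q|$.

\begin{theorem}[Pogorzelski and Schwarzenberger \cite{PS}]\label{amenable}
  Let $(Q_j)$ be a F\o lner sequence such that $\nu_P(Q_j)$ converges for every
  pattern $P$. If $F$ is almost-additive, bounded and $\gL$-invariant, then
  $F(Q_j)/|Q_j|$ converges in $X$.
\end{theorem}

In \cite{PS} the limit and the error are also expressed through quasi-tiles; we
do not reprove those formulae. The smallest-label rule below and the identity in
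\eqref{hash} are Broder's min-hash \cite{Bro}. For related random partitions see
\cite{CKR} and, in the amenable setting, \cite{BLPS,ET}.

\begin{proof}
  Enumerate $G$ as $s_1,s_2,\dots$ and fix $\eta>0$. There is an $m\in\NN$ with
  \begin{equation}\label{linear}
    b(U)\le\eta|U|+m\sum_{i\le m}|U\setminus s_i^{-1}U|
    \qquad\text{for all finite }U\subset G.
  \end{equation}
  Otherwise choose a counterexample $U_m$ for each $m$. Since
  $b(U_m)\le D|U_m|$, these sets form a F\o lner sequence, which contradicts
  $b(U_m)>\eta|U_m|$.

  Let $W\subset G$ be finite and non-empty. Give the elements of $G$ independent
  labels, uniformly distributed in $[0,1]$. Assign each $x\in G$ to the element
  of $W^{-1}x$ with the smallest label. The points assigned to $a$ form a set
  $B_aa$ with $B_a\subset W$. These sets are disjoint, and each $B_a$ has the
  law of $B:=B_e$, where $e$ is the identity.

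  A point $x\in W$ lies in $B$ with probability $1/|W|$, so $\EE|B|=1$. Points
  $x,sx\in W$ both lie in $B$ exactly when $e$ has the smallest label in
  $W^{-1}x\cup W^{-1}sx$, a set with $|W\cup s^{-1}W|$ elements. Hence
  \begin{equation}\label{hash}
    \EE|B\setminus s^{-1}B|=1-\frac{|W\cap s^{-1}W|}{|W\cup s^{-1}W|}
    \le2\,\frac{|W\setminus s^{-1}W|}{|W|}.
  \end{equation}
  By \eqref{linear} and \eqref{hash}, the choice $W=Q_k$ with $k$ large gives
  $\EE\,b(B)\le2\eta$. Fix this $W$.

  For finite $Q$ put $I:=\{a:Wa\subset Q\}=\bigcap_{s\in W}s^{-1}Q$. Split $Q$
  into the sets $B_aa$, $a\in I$, and the rest, and estimate as in \eqref{pack}.
  Taking expectations, which are finite sums here, we get
  \[
    \Bigl\|F(Q)-\sum_{a\in I}\EE F(Ba)\Bigr\|\le2\eta|I|+(C+D)\bigl(|Q|-|I|\bigr).
  \]
  Along $(Q_j)$ we have $|I|/|Q_j|\to1$. Moreover, $\EE F(Ba)$ depends only on
  the pattern $x\mapsto\gL(xa)$ on $W$, so $|Q_j|^{-1}\sum_{a\in I}\EE F(Ba)$
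  converges to some $v\in X$. Thus $\limsup_j\|F(Q_j)/|Q_j|-v\|\le2\eta$. Since
  $\eta$ was arbitrary, $F(Q_j)/|Q_j|$ is a Cauchy sequence.
\end{proof}

\section{An open question}

The definitions of $N_M$ and $\varepsilon_M$ make sense with any non-empty finite
subset of $\ZZ^d$ in place of $C_M$. We do not know whether the first bound in
\eqref{ids-error} survives for sets that do not tile the lattice. The
construction of Section~\ref{s-amenable} does not decide this, because it
replaces the given set by random subsets of it.

\end{document}
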